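\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathpazo,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Almost Sure Vanishing Discount Limits for Degenerate Parabolic Hamilton-Jacobi Equations on Noncompact Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35D40, 35R60, 37A30, 49L25}
\keywords{viscosity solution, vanishing discount, stationary ergodic coefficients, degenerate diffusion, Mather measure}

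\begin{document}

\begin{abstract}
We consider convex, possibly degenerate, second-order Hamilton-Jacobi equations of contact type, in $\R^n$ under a localization assumption or on the torus, whose coefficients are stationary and ergodic in time. We prove that the discounted solutions converge almost surely as the discount vanishes, and we characterize the limit by Mather measures. Neither mixing, nor nondegeneracy, nor solvability of the ergodic problem is assumed. The result is new already for autonomous second-order equations in $\R^n$, and for first-order equations on the torus with quasi-periodic forcing. An example shows that convergence fails for Hamiltonians that are quasi-periodic in space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\X$ be $\R^n$ or $\T^n$. We are interested in the limit $\lambda\to0^+$ of the bounded viscosity solution $u_\lambda$ of
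\begin{equation}\label{eq:DP}
u_t+F(t,x,Du,D^2u,\omega)+g(t,x,\lambda u,\omega)=c(t,\omega)\quad\text{in }\R\times\X .
\end{equation}
Here $F$ is convex and degenerate elliptic, $g$ is increasing in $u$ and vanishes at $u=0$, and the coefficients are stationary and ergodic in $t$. The function $c$ takes the place of the critical value, and finding it is part of the problem. The associated ergodic problem is
\begin{equation}\label{eq:E}
u_t+F(t,x,Du,D^2u,\omega)=c(t,\omega)\quad\text{in }\R\times\X .
\end{equation}

For autonomous first-order equations on compact manifolds, the whole family $u_\lambda$ converges \cite{DFIZ}. Ishii and Siconolfi \cite{IS} proved this in $\R^n$ when the Aubry set is localized, and Tu and Zhang \cite{TZ} treated contact Hamiltonians in that setting. In both papers the minimizing curves stay in a bounded set, so that near each point the problem coincides with a state-constraint problem on a ball.

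Does the selection principle survive when no such reduction to a compact set exists? There are three basic ways of losing it.
\begin{itemize}
\item \emph{Diffusion in $\R^n$.} Optimal trajectories leave every ball, and there may be no bounded critical subsolution.
\item \emph{Aperiodic dependence on time.} There is no compactness in $\omega$, and the ergodic problem with a constant right-hand side may have no bounded solution.
\item \emph{Aperiodic dependence on space}, for instance quasi-periodic coefficients.
\end{itemize}
We show that the selection principle holds in the first two situations, even when they occur together, and that it fails in the third.

\subsection{Setting}
Let $(\tau_s)_{s\in\R}$ be a measurable, measure-preserving, ergodic flow on a probability space $(\Omega,\mathbb{P})$. A function $\phi(t,x,\omega)$ is \emph{stationary} if it is measurable in $\omega$, continuous in $(t,x)$, and $\phi(t+s,x,\omega)=\phi(t,x,\tau_s\omega)$. We usually omit $\omega$. The \emph{autonomous} case is the one where $\Omega$ is a point. We take
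\[
F(t,x,p,X)=\sup_{\alpha\in I}\Big\{-\tr\big(\sigma^\alpha(\sigma^\alpha)^{T}(t,x)X\big)+H^\alpha(t,x,p)\Big\},
\]
with $I$ countable, and write $\cF[u]=u_t+F(t,x,Du,D^2u)$. The constants $m>1$ and $\Lambda\ge1$ below do not depend on $\alpha$ or $\omega$.

\begin{description}[style=multiline,labelwidth=1cm,leftmargin=1.5cm]
\item[$(\mathcal H_1)$] $\sigma^\alpha$ and $H^\alpha$ are stationary, and locally equicontinuous with respect to $\alpha$. Each $H^\alpha$ is convex in $p$, and
\begin{gather*}
|\sigma^\alpha|\le\Lambda,\qquad |\sigma^\alpha(t,x)-\sigma^\alpha(t,y)|\le\Lambda|x-y|,\qquad
\Lambda^{-1}|p|^m-\Lambda\le H^\alpha\le\Lambda|p|^m+\Lambda,\\
|H^\alpha(t,x,p)-H^\alpha(t,y,p)|\le\Lambda(1+|p|^m)|x-y| .
\end{gather*}

\item[$(\mathcal H_2)$] If $\X=\R^n$, then $m\ge2$ or all $\sigma^\alpha$ vanish, and
\begin{equation}\label{eq:gap}
\limsup_{|x|\to\infty}\ \sup_{t,\omega}F(t,x,0,0,\omega)<c_*,
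\end{equation}
where $c_*$ is given in one of the following two ways.
\begin{enumerate}[label=(\alph*)]
\item For each $\omega$ there is a lower semicontinuous $\chi:\R\times\R^n\to[0,\infty]$, infinite for $x$ outside a fixed ball, such that $\min_x\chi(t,x)\le\Lambda$ for all $t$, and $\cF[\chi]\ge c_*$ in the viscosity sense wherever $\chi$ is finite.
\item $F$ is autonomous and $c_*=c(F)$, the infimum of the constants $c'$ for which $F(x,Du,D^2u)\le c'$ has a continuous subsolution.
\end{enumerate}

\item[$(\mathcal H_3)$] $g(t,x,r)$ is stationary and differentiable in $r$, with $g(t,x,0)=0$, $\Lambda^{-1}\le\partial_rg\le\Lambda$, and $|g(t,x,r)-g(t,y,r)|\le\Lambda(1+|r|)|x-y|$. With $a(t,x)=\partial_rg(t,x,0)$, we have $g(t,x,r)=a(t,x)r+o(r)$ as $r\to0$, uniformly in $(t,x,\omega)$.
\end{description}

Let $\cB$ be the space of bounded stationary functions, and let $\cB_0$ consist of those that do not depend on $x$. Let $\cS$ be the set of stationary $\psi$ such that $\psi\ge-C$ everywhere and $\psi\le C_R$ for $|x|\le R$, with deterministic constants.

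\subsection{Main Results}

\begin{thm}\label{thm:main}
Assume $(\mathcal H_1)$ and $(\mathcal H_2)$. There is $c\in\cB_0$, equal to $c(F)$ in the autonomous case, such that the following holds for every $g$ satisfying $(\mathcal H_3)$. Almost surely, the unique bounded solution $u_\lambda$ of \eqref{eq:DP} converges locally uniformly in $\R\times\X$, as $\lambda\to0^+$, to a solution $u_0\in\cS$ of \eqref{eq:E}. The limit is the largest element of
\[
\mathcal E:=\Big\{w\in\cS:\ w\text{ is a subsolution of \eqref{eq:E} and }\int_{\X\times\Omega} a\,w\,d\mu\le0\ \text{ for all }\mu\in\mathfrak M\Big\},
\]
where $\mathfrak M$ is the set of Mather measures of Definition \ref{defn:M}.
\end{thm}

In particular, \eqref{eq:E} has a stationary solution on the original probability space. For the classical discount, $c$ does not have to be known.

\begin{cor}\label{cor:linear}
Assume $(\mathcal H_1)$ and $(\mathcal H_2)$. Let $U_\lambda$ be the bounded solution of $\lambda U+\cF[U]=0$ in $\R\times\X$, and let $u_0$ be the limit in Theorem \ref{thm:main} for $g=r$. Almost surely and locally uniformly,
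\[
\lambda U_\lambda\to-\E c,\qquad U_\lambda(t,x)-U_\lambda(t,0)\to u_0(t,x)-u_0(t,0).
\]
\end{cor}

For $F=\frac12|p|^2-f(t,x,\omega)$ on $\T^n$, the field $DU_\lambda$ is the stationary gradient solution of the inviscid Burgers equation with force $Df$ and friction $\lambda$. So for every bounded ergodic potential $f$ that is uniformly Lipschitz in $x$, the vanishing friction limit exists almost surely and selects a stationary solution of the frictionless equation.

The corresponding statement for ergodic dependence on space is false, even if the ergodic problem has bounded solutions.

\begin{thm}\label{thm:space}
There is a smooth quasi-periodic Hamiltonian $H(x,p,\theta)=\frac12|p-DG(x)|^2-P(x,\theta)$ on $\R^2$, with phase $\theta\in\T^2$, such that the bounded solutions of $\lambda u+H(x,Du,\theta)=0$ are bounded uniformly in $\lambda\in(0,1]$, but for almost every $\theta$ the difference $u_\lambda(0,0)-u_\lambda(0,2)$ has no limit as $\lambda\to0^+$.
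\end{thm}

The proof of Theorem \ref{thm:main} works directly with subsolutions and does not use a control formula. It has three ingredients.
\begin{itemize}
\item A soft minimum of Hopf--Cole type (Lemma \ref{lem:trunc}) replaces the cutoff of subsolutions in \cite{IS}, which is not available in the presence of diffusion.
\item The growth of solutions in time is additive up to a bounded error. Averaging it, as in the Hyers--Ulam argument for almost additive maps, produces $c$.
\item Since there is no compactness in $\omega$, we cannot extract a convergent subsequence and then identify its limit. We show instead that $\limsup_{\lambda\to0}u_\lambda$ belongs to $\mathcal E$, by gluing finitely many $u_\lambda$ into one subsolution (Proposition \ref{prop:upper}). This is a nonlinear version of Garsia's proof of the maximal ergodic lemma \cite{Ga}, applied in the manner of \cite{KP}.
\end{itemize}

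\subsection{Discussion on the Assumptions}

\subsubsection{Localization}
Suppose that all $\sigma^\alpha$ vanish at a point $x_0$. Then (a) holds with $c_*=\inf_{t,\omega,p}F(t,x_0,p,0,\omega)$: take $\chi=0$ at $x_0$ and $\chi=\infty$ elsewhere. For autonomous first-order equations satisfying $(\mathcal H_1)$, this is the localization assumption of \cite{IS,TZ}. For a general diffusion one can take $\chi=(1-|x|^2)^{-m/(m-1)}$ in the unit ball, with $c_*$ depending only on the bounds for the coefficients in that ball. So \eqref{eq:gap} holds for every sufficiently deep potential well. Version (b) corresponds to the near-monotonicity condition of ergodic control \cite{ABG}. Nothing beyond $(\mathcal H_1)$ is required of $F$ on the torus.

\subsubsection{The critical function}
In general $c$ cannot be constant. If $F=|p|^2+f(t)$ on $\T^n$, a bounded solution of \eqref{eq:E} exists only when $\int_0^t(c-f)$ is bounded. A constant $c$ fails this test for many quasi-periodic $f$.

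\subsubsection{What is not covered}
We assume power growth in $p$, bounded coefficients, and a contact term independent of $Du$. In these respects \cite{TZ} is more general. We do not treat white noise forcing, or subquadratic Hamiltonians with diffusion in $\R^n$.

\subsection{Literature Review}
After \cite{DFIZ}, convergence was proved on the torus for degenerate viscous equations in \cite{MT}, and for convex fully nonlinear equations in \cite{IMT}. The dual description of Mather measures that we use comes from \cite{Go,IMT}. Contact equations on compact manifolds are treated in \cite{WYZ,CFZZ,Zh}, and recently in \cite{NZ}, where exponentially weighted measures are also avoided. Convexity cannot be dropped \cite{Zi}.

\medskip
On noncompact domains, besides \cite{IS,TZ}, convergence has been proved for compactly supported perturbations of periodic Hamiltonians, in dimension one \cite{CD} and for perturbations of constant sign \cite{Da}. All these results concern autonomous first-order equations. For uniformly elliptic equations in $\R^n$ with confining potentials, the relevant ergodic solution is unique up to constants \cite{Ich,BM}, and there is no selection problem.

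\medskip
For randomly forced Burgers and Hamilton-Jacobi equations, stationary solutions are constructed in \cite{EKMS,IK,DS} on compact manifolds, and in \cite{HK,Ba} under confinement. These papers use independence in time, together with assumptions that make the stationary solution unique. We allow any ergodic flow, and uniqueness may fail. In spatially almost periodic media $\lambda u_\lambda$ converges \cite{Is}, but correctors need not exist \cite{LS}. In spatially random media, correctors are obtained in \cite{CS} as subsequential limits in law. We know of no earlier selection theorem for coefficients that are aperiodic in time.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects estimates and operations on subsolutions. The function $c$ is constructed in Section \ref{sec:ergodic}. Section \ref{sec:discount} contains the bounds on $u_\lambda$ and the definition of Mather measures. Theorem \ref{thm:main} and Corollary \ref{cor:linear} are proved in Section \ref{sec:selection}, and Theorem \ref{thm:space} in Section \ref{sec:space}. The Appendix proves the comparison estimate.

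\section{Notations and Preliminaries}\label{sec:prelim}

Inequalities involving $\cF$ are meant in the viscosity sense \cite{CIL}. We write $\langle x\rangle=\sqrt{1+|x|^2}$, $r\wedge R=\min\{r,R\}$, and $\E b=\E[b(0,\cdot)]$ for $b\in\cB_0$. All constants are deterministic.

If $\X=\R^n$, we subtract $c_*$ from $F$, so that $c_*=0$. We fix $\delta,\delta_1>0$ and a closed ball $B=\overline B_{R_0}$, outside which $\chi$ is infinite in case (a), such that for $x\notin B$
\begin{equation}\label{eq:gap2}
F(t,x,0,0)\le-4\delta,\qquad F(t,x,p,X)\le-3\delta\quad\text{if }|p|,\|X\|\le\delta_1 .
\end{equation}
If $\X=\T^n$, we add a constant to $F$ so that $F(t,x,0,0)\ge0$, and set $B=\T^n$, $\chi=0$ and $\delta=1$. Then \eqref{eq:gap2} is void and $\cF[\chi]\ge0$. In both cases we enlarge $\Lambda$ as needed.

\subsection{Comparison and regularity}
There is $c_0>0$ such that every $H=H^\alpha(t,x,\cdot)$ satisfies
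\begin{equation}\label{eq:chord}
H(\theta p)\le\theta H(p)+(1-\theta)H(0)-\theta(1-\theta)\big(c_0|p|^m-2\Lambda\big)_+,\qquad\theta\in[0,1].
\end{equation}
Indeed, $\Gamma(\theta)=\theta H(p)+(1-\theta)H(0)-H(\theta p)$ is concave and vanishes at $0$ and $1$. Hence $\Gamma(\theta)\ge\theta(1-\theta)\Gamma(\theta_0)\ge0$ for any $\theta_0\in(0,1)$. For small $\theta_0$ we have $c_0:=\theta_0/\Lambda-\Lambda\theta_0^m>0$ and $\Gamma(\theta_0)\ge c_0|p|^m-2\Lambda$.

Set $\ell=\max\{2,m/(m-1)\}$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:doubling}
Let $u$ be upper semicontinuous and bounded above, and let $v$ be lower semicontinuous with values in $[0,\infty]$, on $[s,s+T)\times\X$. Assume that $u(s,\cdot)\le v(s,\cdot)$, and that for $t>s$ they are a subsolution and a supersolution of
\begin{equation}\label{eq:h}
\cF[u]+h(t,x,u)=0 .
\end{equation}
Here $h$ is continuous and nondecreasing in $u$, with $|h(t,x,r)|\le K$ and $|h(t,x,r)-h(t,y,r)|\le K|x-y|$ for $0\le r\le\sup u$. Then for each $\eps\in(0,\frac12]$ there are $\rho,N>0$ such that
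\[
(1-\eps)u(t,x)\le v(t,y)+\Big(\frac{N|x-y|}{(t-s)(\rho^2-|x-y|^2)}\Big)^{\ell}+C\eps(t-s)\qquad\text{for }t>s,\ |x-y|<\rho .
\]
The constant $C$ depends only on $n,m,\Lambda,K$, while $\rho$ and $N$ depend also on $\eps$ and $T$.
\end{lem}

\begin{cor}\label{cor:reg}
For \eqref{eq:h}, with $h$ as above on the range of the functions involved, the following hold.
\begin{itemize}
\item[(i)] The comparison principle holds for the Cauchy problem, between a subsolution bounded above and a supersolution bounded below.
\item[(ii)] A bounded solution $u\ge0$ on $[t-1,t]\times\X$ satisfies $u(t,x)\le C_R(1+u(t,y))$ for $|x|,|y|\le R$.
\item[(iii)] A bounded solution has a local modulus of continuity that depends only on the constants in $(\mathcal H_1)$, on $K$, on a global lower bound and a local upper bound for the solution, and on the distance to the initial time.
\end{itemize}
\end{cor}

\begin{proof}
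For (i), add a constant, take $x=y$ and let $\eps\to0$. For (ii), take $u=v$ and $\eps=\frac12$, and join $x$ to $y$ by short steps. Taking $u=v$ and $\eps$ small gives the modulus in $x$ in (iii). The modulus in $t$ then follows from the barriers $u(t_0,x_0)\pm(\eta+N_1|x-x_0|^2+N_2(t-t_0))$ on a unit cylinder.
\end{proof}

The bounded solutions used below therefore exist by Perron's method and are unique. By stability they depend continuously on the coefficients, so they are measurable in $\omega$.

\subsection{Operations on subsolutions}

\begin{lem}\label{lem:convex}
Let $u_i$ and $f_i$ be continuous with $\cF[u_i]\le f_i$, $i=1,2$. Then $\cF[\theta u_1+(1-\theta)u_2]\le\theta f_1+(1-\theta)f_2$ for $\theta\in[0,1]$.
\end{lem}

\begin{proof}
Let $L^\alpha$ be the Legendre transform of $H^\alpha$. The inequality $\cF[u]\le f$ is equivalent to the family of linear inequalities
\[
u_t-\tr\big(\sigma^\alpha(\sigma^\alpha)^TD^2u\big)+q\cdot Du\le L^\alpha(t,x,q)+f,\qquad\alpha\in I,\ q\in\R^n .
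\]
Each of these is preserved by convex combinations. This follows by doubling the space variable and applying \cite[Theorem 8.3]{CIL}, because $\sigma^\alpha$ is Lipschitz in $x$ and $q$ is constant.
\end{proof}

For $\kappa>0$ we define the soft minimum
\[
T_Mu:=-\kappa^{-1}\log\big(e^{-\kappa u}+e^{-\kappa M}\big),\qquad\text{so that}\qquad u\wedge M-\kappa^{-1}\log2\le T_Mu\le u\wedge M .
\]

\begin{lem}\label{lem:trunc}
Let $\X=\R^n$. There is $\kappa>0$ with the following property. Let $u$ be continuous, with $\cF[u]\le f$, $f\ge-2\delta$, and $u\le N$ for $x\in B$. Let $M=M(t)$ be smooth with $M'\le\delta/2$. Then $v=T_Mu$ satisfies
\[
\cF[v]\le f+e^{-\kappa M}\big(C_N-\delta e^{\kappa v}\big),\qquad C_N=(\Lambda+4\delta)e^{\kappa N}.
\]
\end{lem}

\begin{proof}
The map $u\mapsto v$ is a smooth increasing change of unknown, so it suffices to compute with smooth functions. With $\vartheta=e^{-\kappa M}e^{\kappa v}\in(0,1)$ and $p=Du$,
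\[
v_t=(1-\vartheta)u_t+\vartheta M',\qquad Dv=(1-\vartheta)p,\qquad D^2v=(1-\vartheta)D^2u-\kappa\vartheta(1-\vartheta)\,p\otimes p .
\]
By \eqref{eq:chord},
\[
\cF[v]\le(1-\vartheta)f+\vartheta\big(M'+F(t,x,0,0)\big)+\vartheta(1-\vartheta)\sup_\alpha\Big[\kappa|(\sigma^\alpha)^Tp|^2-(c_0|p|^m-2\Lambda)_+\Big].
\]
Since $m\ge2$ or $\sigma^\alpha=0$, the bracket is at most $\delta/2$ if $\kappa$ is small. Hence $\cF[v]\le f+\vartheta(3\delta+F(t,x,0,0))$. Outside $B$ the last term is at most $-\delta\vartheta$, by \eqref{eq:gap2}. In $B$ it is at most $(\Lambda+4\delta)\vartheta-\delta\vartheta$, and there $\vartheta\le e^{-\kappa M}e^{\kappa N}$.
\end{proof}

\section{The ergodic problem}\label{sec:ergodic}

\begin{prop}\label{prop:ergodic}
Assume $(\mathcal H_1)$ and $(\mathcal H_2)$. There are $c\in\cB_0$ with $c\ge-\delta$, and $w^\pm\in\cS$ with $w^-\le w^+$, such that almost surely $w^+$ is a subsolution and $w^-$ is a supersolution of \eqref{eq:E}. If $\X=\R^n$, then $w^-\ge\delta_1|x|-C$.
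\end{prop}

We first treat the torus and case (a) of $(\mathcal H_2)$. Let $V^s$ solve $\cF[V]=0$ for $t>s$, with $V^s=0$ for $t\le s$. By comparison,
\[
|V^s|\le\Lambda(t-s)_+\qquad\text{and}\qquad|V^s-V^{s'}|\le\Lambda|s-s'| .
\]

\begin{lem}\label{lem:V}
With constants independent of $s$ and $\omega$, we have
\begin{itemize}
\item[(i)] $V^s(t,x)\ge V^s(t,0)-C$ for all $x$, and $V^s(t,x)\le V^s(t,0)+C_R$ for $|x|\le R$;
\item[(ii)] $-C-\Lambda(t-t')\le V^s(t,0)-V^s(t',0)\le C$ for $t'\le t$;
\item[(iii)] $|V^s(t,0)-V^s(t_0,0)-V^{t_0}(t,0)|\le C$ for $s\le t_0\le t$.
\end{itemize}
Moreover, on each bounded set of $x$, the functions $V^s$ have a modulus of continuity in $(t,x)$ that is uniform in $s$, $t$ and $\omega$.
\end{lem}

\begin{proof}
Write $V=V^s$, and for $t\ge s$ set
\[
\underline V(t)=\min_BV(t,\cdot),\qquad \widehat V(t)=\min_{s\le t'\le t}\big\{\underline V(t')+\delta(t-t')\big\}.
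\]

{\bf Part (i).} We claim that $V\ge\widehat V$. This is clear on $\T^n$. On $\R^n$, suppose that $V(t_1,x_1)<\widehat V(t_1)$. For small $\eta$, the minimum of $V(t,x)+\eta\langle x\rangle+\delta(t_1-t)$ over $[s,t_1]\times\R^n$ is less than $\widehat V(t_1)$. It is therefore attained at a point with $t>s$ and $x\notin B$. The supersolution inequality and \eqref{eq:gap2} give $\delta-3\delta\ge0$ there, which is absurd.

Fix $t$, and let $t'$ attain the minimum in $\widehat V(t)$. Then $\widehat V(t')=\underline V(t')$. Since $\widehat V$ increases at rate at most $\delta$, we have $V\ge\underline V(t')-\delta$ at all times in $[t'-1,t']\cap[s,\infty)$. Corollary \ref{cor:reg}(ii) gives $\max_BV(t',\cdot)\le\underline V(t')+C$; this bound is trivial when $t'\le s+1$. Comparison with $\chi$ from time $t'$ now yields
\[
\underline V(t)\le\underline V(t')+C\le\widehat V(t)+C .
\]
Thus $V\ge\underline V(t)-C$ on $[t-1,t]\times\X$. A second use of Corollary \ref{cor:reg}(ii) proves (i).

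\medskip
{\bf Part (ii).} Use (i) and compare $V$, from time $t'$, with $\max_BV(t',\cdot)+\chi$ from above and with $\inf V(t',\cdot)-\Lambda(t-t')$ from below. The modulus of continuity follows from (i), (ii) and Corollary \ref{cor:reg}(iii), together with $|V|\le\Lambda(t-s)_+$ near the initial time.

\medskip
{\bf Part (iii).} By (i) and comparison, $V^s(t,0)\ge V^s(t_0,0)+V^{t_0}(t,0)-C$. On $\T^n$ the opposite bound is obtained in the same way. On $\R^n$ it needs a truncation, since $V^s(t_0,\cdot)$ can be very large far from the origin. In both cases put
\begin{equation}\label{eq:bs}
\overline V^s(t)=\frac1{T_1}\int_{t-T_1}^tV^s(t',0)\,dt',\qquad b^s=-\frac{d}{dt}\overline V^s .
\end{equation}
By (ii), we can fix $T_1$ so large that $b^s\ge-\delta$. Then $|b^s|\le C$ and $|\overline V^s-V^s(\cdot,0)|\le C$.

Let $\X=\R^n$. Apply Lemma \ref{lem:trunc} to $u=V^s-\overline V^s$, with $f=b^s$ and $M(t)=\delta(t-t_0)/2$. For $t\ge t_0$, the function $v=T_Mu$ satisfies
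\[
v\le M,\qquad v(t,0)\ge-C,\qquad \cF[v]\le b^s+C_1e^{-\kappa M}.
\]
In particular $v(t_0,\cdot)\le0$. By comparison,
\[
v(t,x)+\overline V^s(t)-\overline V^s(t_0)-C_1\int_{t_0}^te^{-\kappa M}\le V^{t_0}(t,x).
\]
The integral is bounded independently of $t$. Taking $x=0$ gives the missing bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ergodic}]
{\bf The torus and case (a).} The functions $c_T(t)=\frac1T\int_{t-T}^tb^s(t)\,ds$, $T\ge1$, are stationary, uniformly bounded and uniformly equicontinuous, and $c_T\ge-\delta$. By Fubini's theorem, \eqref{eq:bs} and Lemma \ref{lem:V}(iii), for $t_0\le t_1$,
\begin{align*}
\int_{t_0}^{t_1}c_T&=\frac1T\int_{t_0-T}^{t_0}\big(\overline V^s(t_0)-\overline V^s(t_1)\big)\,ds+O\Big(\frac{(t_1-t_0)^2}{T}\Big)\\
&=-V^{t_0}(t_1,0)+O(1)+O\Big(\frac{(t_1-t_0)^2}{T}\Big).
\end{align*}
By Mazur's lemma in $L^2(\Omega)$, there are convex combinations $\tilde c_k$ of $\{c_T:T\ge k\}$ such that $\tilde c_k(0,\cdot)$ converges almost surely. By stationarity and equicontinuity, $\tilde c_k$ converges locally uniformly in $t$ on an invariant set of full measure. From now on we restrict $\Omega$ to this set. The limit $c\in\cB_0$ satisfies $c\ge-\delta$ and
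\[
\Big|V^s(t,0)+\int_s^tc\Big|\le C\qquad\text{for all }s\le t .
\]
The functions $Z^s=V^s+\int_s^tc$ solve \eqref{eq:E} for $t>s$. By Lemma \ref{lem:V} they are bounded below, locally bounded above and locally equicontinuous, uniformly in $s$. Hence
\[
w^+=\limsup_{s\to-\infty}Z^s,\qquad w^-=\liminf_{s\to-\infty}Z^s
\]
belong to $\cS$, and are a subsolution and a supersolution.

\medskip
{\bf Case (b).} The bounded solution $U_\lambda$ of $\lambda U+\cF[U]=0$ does not depend on $t$, and $|\lambda U_\lambda|\le\Lambda$. Let $m_\lambda=\inf U_\lambda$. Since $\cF[U_\lambda]\le-\lambda m_\lambda$, we have $-\lambda m_\lambda\ge c(F)=0$.

Suppose that $\min_BU_\lambda>m_\lambda$. Then for small $\eta$ the minimum of $U_\lambda+\eta\langle x\rangle$ is attained outside $B$. Letting $\eta\to0$ and using \eqref{eq:gap2}, we get $\lambda m_\lambda\ge3\delta$, a contradiction. So $m_\lambda=\min_BU_\lambda$. By Corollary \ref{cor:reg}, along a subsequence $-\lambda m_\lambda$ tends to a constant $c\ge0$, and $U_\lambda-m_\lambda$ tends to a solution $w^-=w^+\ge0$ of \eqref{eq:E}.

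\medskip
{\bf Growth in $\R^n$.} Given $(t_0,x_0)$, minimize $w^-+\delta_1\langle x-x_0\rangle+\delta\langle t-t_0\rangle$ over $\R\times\R^n$. At a minimum point with $x\notin B$, \eqref{eq:gap2} would give $\delta-3\delta\ge c\ge-\delta$. So the minimum is attained with $x\in B$, and
\[
w^-(t_0,x_0)+\delta_1+\delta\ge\inf w^-+\delta_1(|x_0|-R_0).\qedhere
\]
\end{proof}

\section{Discounted solutions and Mather measures}\label{sec:discount}

We now fix $c$ and $w^\pm$ as in Proposition \ref{prop:ergodic}, and assume $(\mathcal H_3)$.

\subsection{Uniform bounds}
If $v$ is a supersolution of \eqref{eq:DP}, then so is $v+Ne^{-\lambda(t-s)/\Lambda}$ for $N\ge0$. Apply Corollary \ref{cor:reg}(i) from time $s$ and let $s\to-\infty$. This gives the comparison principle for \eqref{eq:DP} on $\R\times\X$, between subsolutions bounded above and supersolutions bounded below. With the barriers $\pm C/\lambda$, we obtain a unique bounded solution $u_\lambda$. It is stationary and depends continuously on $\lambda$.

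\begin{prop}\label{prop:bounds}
For $\lambda\in(0,1]$ we have $-C\le u_\lambda\le w^-+C$. The functions $u_\lambda$ are locally equicontinuous, uniformly in $\lambda$ and $\omega$.
\end{prop}

\begin{proof}
For large $C$, the function $w^-+C$ is nonnegative, so it is a supersolution of \eqref{eq:DP}. On $\T^n$, $w^+-C$ is likewise a subsolution.

On $\R^n$, let $v=T_Mw^+$ with $e^{-\kappa M}=\lambda$. Then $-C\le v\le M$, and $\cF[v]\le c+\lambda(C_1-\delta e^{\kappa v})$ by Lemma \ref{lem:trunc}. Choose $r_0>0$ with $\Lambda r+C_1\le\delta e^{\kappa r}$ for $r\ge r_0$, and set $z=v-r_0-\Lambda C_1$. Where $v\ge r_0$ we have $g(t,x,\lambda z)\le\lambda\Lambda v$. Where $v\le r_0$ we have $g(t,x,\lambda z)\le-\lambda C_1$. So $z$ is a bounded subsolution of \eqref{eq:DP}, and $u_\lambda\ge z\ge-C$.

Equicontinuity follows from Corollary \ref{cor:reg}(iii), since $|\lambda u_\lambda|\le C$.
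\end{proof}

\subsection{Mather measures}
We identify a stationary function $\phi$ with the function $\phi(0,\cdot,\cdot)$ on $\X\times\Omega$, and give $\X\times\Omega$ the $\sigma$-algebra generated by $\cB$. As in \cite{Go,IMT}, Mather measures are defined by duality with subsolutions. Only their projections to $\X\times\Omega$ are needed here.

\begin{defn}\label{defn:M}
$\mathfrak M$ is the set of probability measures $\mu$ on $\X\times\Omega$ such that
\begin{itemize}
\item[(i)] $\int b\,d\mu=\E b$ for all $b\in\cB_0$;
\item[(ii)] $\int\phi\,d\mu\le0$ whenever $\phi\in\cB$ and $\cF[\psi]+\phi\le c$ almost surely for some $\psi\in\cS$.
\end{itemize}
\end{defn}

Given $\phi\in\cB$, we call a triple $(\eps,\psi,b)\in(0,\infty)\times\cS\times\cB_0$ \emph{admissible} if almost surely
\begin{equation}\label{eq:adm}
\cF[\psi]+\eps\phi\le c+\eps b .
\end{equation}
Let $\dd(\phi)\in[-\infty,\infty)$ be the infimum of $\E b$ over admissible triples. This is the one-sided derivative of the mean critical value in the direction $\phi$.

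\begin{lem}\label{lem:d}
\leavevmode
\begin{itemize}
\item[(i)] $\dd$ is monotone, subadditive and positively homogeneous. Moreover $\dd(0)\le0$, and $\dd(\phi+b)=\dd(\phi)+\E b$ for $b\in\cB_0$.
\item[(ii)] If $\phi_k\in\cB$ decreases pointwise to $0$, then $\lim_k\dd(\phi_k)\le0$.
\item[(iii)] If $\dd(\phi)\le0$ and $\eta>0$, there is an admissible triple with $\psi$ bounded, $b\ge0$ and $\E b<\eta$.
\end{itemize}
\end{lem}

\begin{proof}
{\bf Part (i).} Replacing $\psi$ by a convex combination of $\psi$ and $w^+$, we can decrease $\eps$ in \eqref{eq:adm} without changing $b$. If $(\eps,\psi_i,b_i)$ is admissible for $\phi_i$, $i=1,2$, then $\big(\eps/2,(\psi_1+\psi_2)/2,b_1+b_2\big)$ is admissible for $\phi_1+\phi_2$. The other assertions are immediate.

\medskip
{\bf Part (ii).} On $\T^n$ we have $\dd(\phi_k)\le\E\max_x\phi_k$, which tends to $0$ by Dini's theorem and dominated convergence.

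On $\R^n$, let $v=T_Mw^+$ with $M=\delta_1R$. Lemma \ref{lem:trunc} gives $\dd(e^{\kappa v})\le C$, independently of $R$. By Proposition \ref{prop:ergodic}, $v\ge\delta_1R-C$ for $|x|\ge R$. Hence
\[
\phi_k\le\max_{|x|\le R}\phi_k+C\|\phi_1\|_\infty e^{-\kappa\delta_1R}e^{\kappa v},
\qquad
\dd(\phi_k)\le\E\max_{|x|\le R}\phi_k+C\|\phi_1\|_\infty e^{-\kappa\delta_1R}.
\]
Let $k\to\infty$ and then $R\to\infty$.

\medskip
{\bf Part (iii).} Start from an admissible triple with $\E b<\eta$. Set
\[
b_T(t)=\frac1T\int_{t-T}^tb(s)\,ds,\qquad\gamma(t)=\int_{t-T}^t\Big(1-\frac{t-s}{T}\Big)b(s)\,ds .
\]
Then $\gamma\in\cB_0$ and $\gamma'=b-b_T$, so $(\eps,\psi-\eps\gamma,(b_T)_+)$ is admissible. By the mean ergodic theorem, $\E(b_T)_+\to(\E b)_+<\eta$. So we may assume that $b\ge0$.

On $\T^n$, $\psi$ is bounded. On $\R^n$, decrease $\eps$ until $c+\eps(b-\phi)\ge-2\delta$, and replace $\psi$ by $T_M\psi$. By Lemma \ref{lem:trunc}, this adds to $b$ a positive constant that tends to $0$ as $M\to\infty$.
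\end{proof}

\section{Selection principle}\label{sec:selection}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $w\in\cS$ be a subsolution of \eqref{eq:E} with $\dd\big(a(w\wedge R)\big)\le0$ for all $R>0$. Then almost surely $\liminf_{\lambda\to0^+}u_\lambda\ge w$ on $\R\times\X$.
\end{prop}

\begin{proof}
Choose $N$ with $w\ge-N$ everywhere and $w\le N$ for $x\in B$. Fix $\eta\in(0,1)$. Choose $R\ge N$, and on $\R^n$ take it so large that
\begin{equation}\label{eq:R}
\Lambda(r+N)\le\eta\delta e^{\kappa r}\qquad\text{for }r\ge R .
\end{equation}
Let $\phi=a(w\wedge R)$, and let $(\eps,\psi,b)$ be given by Lemma \ref{lem:d}(iii). For $\lambda<\eps$ set
\[
u=\Big(1-\frac\lambda\eps\Big)w+\frac\lambda\eps\,\psi .
\]
By Lemma \ref{lem:convex}, $\cF[u]\le c+\lambda(b-\phi)$. As $\lambda\to0^+$, we have $u\to w$ pointwise, and $-N-o(1)\le u\le w+o(1)$ uniformly.

Let $v=T_Mu$ with $e^{-\kappa M}=\lambda\eta$ if $\X=\R^n$, and let $v=u$ if $\X=\T^n$. Then $v$ is bounded and $v\to w$ pointwise. We claim that, for all small $\lambda$,
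\begin{equation}\label{eq:almost}
\cF[v]+g(t,x,\lambda v)\le c+\lambda b+C_2\lambda\eta ,
\end{equation}
with $C_2$ independent of $\eta$. On $\T^n$ this follows from $g(t,x,\lambda v)=\lambda\phi+o(\lambda)$. On $\R^n$, Lemma \ref{lem:trunc} applies for small $\lambda$ and gives
\[
\cF[v]+g(t,x,\lambda v)\le c+\lambda b+C_{N+1}\lambda\eta+\Big[g(t,x,\lambda v)-\lambda\phi-\lambda\eta\delta e^{\kappa v}\Big].
\]
Where $v\ge R$, the bracket is nonpositive by \eqref{eq:R}. Where $v\le R$, we have $|v|\le R+1$ and $v\le w\wedge R+o(1)$. There $g(t,x,\lambda v)\le\lambda\phi+o(\lambda)$ uniformly, by $(\mathcal H_3)$. This proves \eqref{eq:almost}.

It remains to absorb the term $\lambda b$. Let
\[
\beta_\lambda(t)=\lambda\int_{-\infty}^te^{-\lambda(t-s)/\Lambda}\,b(s)\,ds\ge0,\qquad\text{so that}\qquad\beta_\lambda'+\frac\lambda\Lambda\beta_\lambda=\lambda b .
\]
Since $\partial_rg\ge\Lambda^{-1}$, \eqref{eq:almost} shows that $v-\beta_\lambda-\Lambda C_2\eta$ is a bounded subsolution of \eqref{eq:DP}. It therefore lies below $u_\lambda$. By Birkhoff's theorem, almost surely $\beta_\lambda(t)\to\Lambda\E b<\Lambda\eta$ for all $t$. Thus almost surely
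\[
\liminf_{\lambda\to0^+}u_\lambda\ge w-\Lambda(1+C_2)\eta .
\]
Let $\eta\to0$ along a sequence.
\end{proof}

\begin{cor}\label{cor:dual}
We have $\dd(0)=0$, and $\dd(\phi)=\max_{\mu\in\mathfrak M}\int\phi\,d\mu$ for all $\phi\in\cB$. In the autonomous case, $c=c(F)$.
\end{cor}

\begin{proof}
If $\dd(0)<0$, then $\dd\equiv-\infty$ by Lemma \ref{lem:d}(i). Proposition \ref{prop:lower} would then apply to $w^++k$ for every $k\in\mathbb N$, contradicting Proposition \ref{prop:bounds}. So $\dd(0)=0$, and $\dd$ is a finite sublinear functional.

If $\mu\in\mathfrak M$ and \eqref{eq:adm} holds, then $\int\phi\,d\mu\le\E b$. Hence $\int\phi\,d\mu\le\dd(\phi)$. Conversely, the Hahn--Banach theorem gives a linear functional on $\cB$ that is dominated by $\dd$ and agrees with $\dd$ at a given $\phi$. By Lemma \ref{lem:d} it is positive, equals $\E$ on $\cB_0$, and tends to $0$ along sequences that decrease to $0$. By the Daniell--Stone theorem it is represented by a probability measure, and this measure belongs to $\mathfrak M$.

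In the autonomous case $c$ is a constant, and $c\ge c(F)$ because $w^+$ is a subsolution. Suppose that $F\le c'$ has a continuous subsolution $\psi$ for some $c'<c$. We may assume that $c'\ge-2\delta$. By \eqref{eq:gap2}, $\max\{\psi,\min_B\psi-1\}$ is again a subsolution, and it belongs to $\cS$. Then $\dd(0)\le c'-c<0$, a contradiction.
\end{proof}

\subsection{The upper limit}
Set $\overline u=\limsup_{\lambda\to0^+}u_\lambda$. The upper limit can be taken along rational $\lambda$, so $\overline u$ is measurable. By Proposition \ref{prop:bounds} and stability, $\overline u\in\cS$ and $\overline u$ is a subsolution of \eqref{eq:E}.

Each $u_\lambda$ satisfies $\int g(\cdot,\lambda u_\lambda)\,d\mu\le0$ for $\mu\in\mathfrak M$. Fatou's lemma passes this constraint only to the lower limit. The following proposition passes it to the upper limit.

\begin{prop}\label{prop:upper}
We have $\dd\big(a(\overline u\wedge R)\big)\le0$ for every $R>0$.
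\end{prop}

\begin{proof}
Fix $R,\eta>0$. Let $w=\overline u-\eta$ and $\phi=a(w\wedge R)$. By $(\mathcal H_3)$ there is $\lambda_0\in(0,1)$ such that
\begin{equation}\label{eq:lin}
g\big(t,x,\lambda(w\wedge R)\big)\ge\lambda(\phi-\eta)\qquad\text{for }\lambda<\lambda_0 .
\end{equation}
Let $\lambda_1,\lambda_2,\dots$ be the rationals in $(0,\lambda_0)$. For $k\ge1$, put $\eps=\min_{j\le k}\lambda_j$ and
\[
\psi_j=w+\frac\eps{\lambda_j}\big(u_{\lambda_j}-w\big),\qquad\psi=\max\{w,\psi_1,\dots,\psi_k\}\in\cS .
\]
By Lemma \ref{lem:convex},
\begin{equation}\label{eq:psij}
\cF[\psi_j]\le c-\frac\eps{\lambda_j}\,g\big(t,x,\lambda_ju_{\lambda_j}\big).
\end{equation}
Define also
\[
\xi_k=\min\Big\{1,\ \eta^{-1}\big(\overline u-\max_{j\le k}u_{\lambda_j}\big)_+\Big\}\in\cB .
\]
By the definition of $\overline u$, the functions $\xi_k$ decrease pointwise to $0$. We claim that
\begin{equation}\label{eq:glue}
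\cF[\psi]+\eps\big(\phi-\eta-\|\phi\|_\infty\xi_k\big)\le c .
\end{equation}

Let a test function touch $\psi$ from above at some point. If $\psi=\psi_j$ there for some $j$, then the test function touches $\psi_j$ from above. At that point $\psi_j\ge w$, which means $u_{\lambda_j}\ge w\ge w\wedge R$. So \eqref{eq:glue} follows from \eqref{eq:psij}, \eqref{eq:lin} and the monotonicity of $g$. Otherwise $u_{\lambda_j}<w$ at that point for all $j\le k$, so $\xi_k=1$. The test function then touches $w$ from above, and \eqref{eq:glue} follows from $\cF[w]\le c$.

By \eqref{eq:glue} and Lemma \ref{lem:d}(i), $\dd(\phi)\le\eta+\|\phi\|_\infty\dd(\xi_k)$. Letting $k\to\infty$ and using Lemma \ref{lem:d}(ii), we get $\dd(\phi)\le\eta$. Finally $a(\overline u\wedge R)\le\phi+\Lambda\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:linear}}

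\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:dual} and monotone convergence, a subsolution $w\in\cS$ of \eqref{eq:E} belongs to $\mathcal E$ if and only if $\dd(a(w\wedge R))\le0$ for all $R>0$. So Proposition \ref{prop:upper} says that $\overline u\in\mathcal E$. Proposition \ref{prop:lower}, applied with $w=\overline u$, gives
\[
\liminf_{\lambda\to0^+}u_\lambda\ge\overline u=\limsup_{\lambda\to0^+}u_\lambda\qquad\text{almost surely.}
\]
Thus $u_\lambda\to u_0:=\overline u$. The convergence is locally uniform by Proposition \ref{prop:bounds}, and $u_0$ solves \eqref{eq:E} by stability. For any $w\in\mathcal E$, Proposition \ref{prop:lower} gives $w\le u_0$ almost surely. The value of $c$ in the autonomous case was found in Corollary \ref{cor:dual}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Take $g=r$. By uniqueness,
\[
U_\lambda(t,x)=u_\lambda(t,x)-\int_{-\infty}^te^{-\lambda(t-s)}c(s)\,ds .
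\]
The integral does not depend on $x$. By Birkhoff's theorem, $\lambda$ times the integral tends to $\E c$ almost surely, locally uniformly in $t$.
\end{proof}

\section{Quasi-periodic dependence on space}\label{sec:space}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Let $\nu$ be the golden ratio, so that $\operatorname{dist}(k\nu,\mathbb Z)\ge1/(3k)$ for $k\ge1$. Put
\[
W(x_1,\theta)=\sin^2\pi(\theta_1+x_1)+\sin^2\pi(\theta_2+\nu x_1).
\]
Choose smooth $3$-periodic functions $G(x_2)\in[0,1]$ and $\zeta(x_2)\in[-1,0]$ with
\[
G=0\ \text{on }[1,3],\qquad G(\tfrac12)=1,\qquad\zeta=-1\ \text{on }[0,1],\qquad\zeta(2)=0 .
\]
Let $P=KGW+\frac12(\zeta')^2$, where $K\ge1$ is fixed below. The function $v_\lambda=u_\lambda-G$ solves $\lambda(v+G)+\frac12|Dv|^2=P$, so
\[
v_\lambda(x)=\inf_{\gamma(0)=x}\int_0^\infty e^{-\lambda t}\Big(\tfrac12|\dot\gamma|^2+P(\gamma,\theta)-\lambda G(\gamma)\Big)\,dt .
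\]

The function $\zeta$ is a subsolution, so $v_\lambda\ge\zeta\ge-1$. The equation then shows that $v_\lambda$ is Lipschitz, uniformly in $\lambda$. On the lines $x_2\in\{0,2\}+3\mathbb Z$ we have $P=G=0$, hence $u_\lambda=v_\lambda\le0$. It follows that $u_\lambda$ is uniformly bounded and that $u_\lambda(0,2)=0$. It remains to show that $v_\lambda(0)$ diverges.

Moving along $x_2=0$ during a time $\lambda^{-1/2}$ gives $|v_\lambda(x_1,0)-v_\lambda(0)|\le C(1+x_1^2)\sqrt\lambda$. So the upper and lower limits of $v_\lambda(0)$ are invariant under the ergodic flow $\theta\mapsto\theta+s(1,\nu)$, and are constant almost everywhere. It therefore suffices to show that each of the events
\[
\{v_\lambda(0)\ge-e^{-2}\}\qquad\text{and}\qquad\{v_\lambda(0)\le-\tfrac12\}
\]
has measure bounded below by a positive constant as $\lambda\to0^+$.

For $R\ge1\ge d>0$, let $E(R,d)$ be the set of $\theta$ such that $W(x_1,\theta)\le d^2$ for some $|x_1|\le R$. This set lies in a tube of length $O(R)$ and width $O(d)$, so $|E(R,d)|\le CRd$. It contains the points $(0,y)-s(1,\nu)$ with $0\le y\le d/\pi$ and $0\le s\le R$. If $Rd\le1$, these points are distinct in $\T^2$ by the choice of $\nu$, and so $|E(R,d)|\ge Rd/\pi$.

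\medskip
{\bf The first event.} Fix $K$ so large that $E(2\lambda^{-1/2},\sqrt{\lambda/K})$ has measure at most $\frac12$. For $\theta$ outside this set, $P-\lambda G\ge0$ in the strip $|x_1|\le2\lambda^{-1/2}$. A curve from $0$ that stays in the strip has nonnegative cost. A curve that first leaves it at time $T$ has cost at least
\[
e^{-\lambda T}\Big(\frac2{\lambda T}-1\Big)\ge-e^{-2}.
\]

{\bf The second event.} Let $\eta=\frac1{10}$. The set $E(\eta\lambda^{-1/2},\sqrt{\eta\lambda/K})$ has measure at least $\eta^{3/2}/(\pi\sqrt K)$. For $\theta$ in this set, there is $|x_1|\le\eta\lambda^{-1/2}$ with $KW(x_1,\theta)\le\eta\lambda$. Go from $0$ to $(x_1,0)$ in time $\eta/\lambda$, then to $(x_1,\frac12)$ in time $\lambda^{-1/2}$, and stay there. This gives
\[
v_\lambda(0)\le\frac\eta2-(1-\eta)e^{-\eta}+O(\sqrt\lambda)\le-\frac12
\]
for small $\lambda$.
\end{proof}

\appendix
\section{The comparison estimate}

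Multiplying the subsolution by $1-\eps$ is a standard device for convex equations; see for instance \cite{AT}. The test function below makes the resulting estimate independent of the size of $u$ and $v$.

\begin{proof}[Proof of Lemma \ref{lem:doubling}]
We take $s=0$ and $T\ge1$, and regard functions on $\T^n$ as periodic functions. (For $T<1$, use the constants obtained for $T=1$.) Let $\rho\le1$ and $N\ge T$. For $t>0$ and $|z|<\rho$, set
\[
\Phi(t,z)=Q^\ell,\qquad Q=\frac{N|z|}{t(\rho^2-|z|^2)},\qquad J=\frac{\rho^2+|z|^2}{(\rho^2-|z|^2)^2}\ge1 .
\]
Put $\Phi(0,0)=0$, and $\Phi=\infty$ at all remaining points. Then $\Phi$ is lower semicontinuous. It is $C^2$ for $t>0$ and $|z|<\rho$, because $\ell\ge2$. With $p=D\Phi$ we have
\[
|p|=\frac{\ell Q^{\ell-1}NJ}{t}\ge Q^{\ell-1},\qquad|\Phi_t|=\frac{\ell Q^\ell}{t},\qquad|z|^2\|D^2\Phi\|\le C_\ell\,Q^\ell J .
\]
Since $\ell/(\ell-1)\le m$, it follows that
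\begin{equation}\label{eq:Phi}
|\Phi_t|+|z|^2\|D^2\Phi\|\le\frac{C_T}{N}\,Q|p|\le\frac{C_T}{N}\big(1+|p|^m\big).
\end{equation}

Suppose that the estimate fails. Then for all small $\eta>0$ the function
\[
(1-\eps)u(t,x)-v(t,y)-\Phi(t,x-y)-C\eps t-\eta\langle y\rangle-\frac\eta{T-t}
\]
has a positive maximum at some point $(t,x,y)$. Here $t>0$, since $(1-\eps)u\le v$ at time $0$. With $z=x-y$ we also have $|z|<\rho$, and $u(t,x)>v(t,y)\ge0$. Therefore
\[
(1-\eps)h(t,x,u(t,x))-h(t,y,v(t,y))\ge-K\rho-K\eps .
\]

Apply the theorem on sums \cite[Theorem 8.3]{CIL}, and choose $\alpha$ within $\eta$ of the supremum in the supersolution inequality. Since $\sigma^\alpha$ is bounded and Lipschitz, the second-order terms contribute at most $\Lambda^2|z|^2\|D^2\Phi\|+O(\eta)$. By convexity and the growth bounds, the term $\eta\langle y\rangle$ changes $H^\alpha(t,y,p)$ by $O(\eta(1+|p|^m))$. Subtracting the two viscosity inequalities, and using \eqref{eq:Phi} and the continuity of $H^\alpha$ in $x$ from $(\mathcal H_1)$, we obtain
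\[
C\eps+(1-\eps)H^\alpha\Big(t,x,\frac p{1-\eps}\Big)-H^\alpha(t,x,p)\le K\eps+C_3\big(\rho+N^{-1}+\eta\big)\big(1+|p|^m\big),
\]
where $C_3$ depends only on $n,m,\Lambda,K,T$. By \eqref{eq:chord} with $\theta=1-\eps$, the left side is at least
\[
\eps\Big(C-2\Lambda+\frac{c_0}{2}|p|^m\Big).
\]
Take $C=2\Lambda+K+1$. If $\rho$, $N^{-1}$ and $\eta$ are small enough in terms of $\eps$, $c_0$ and $C_3$, we reach a contradiction.
\end{proof}

\end{document}
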